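# Exact and permanent preservation of states and entanglement in coupled cavities using second order nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two coupled Jaynes–Cummings cavities whose only control is the strength of a down-conversion process in one of them. A harmonic modulation of this coupling was reported to give approximate, temporary plateaus when the system holds two excitations. We prove that other modulations of the same range give exact preservation for unlimited time. For generic couplings, every state with a bounded even number of excitations can be written into a stationary state and recovered without error. For odd excitation numbers we find the exact condition under which freezing is possible. For one pump photon we give a closed-form, nearly time-optimal pulse, valid for all couplings. With $N$ excitations, the preserved states can carry $\log_2(\pi N/8)-o(1)$ ebits between the cavities, which is asymptotically within 2.35 ebits of the maximum for any state.

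## 1. Introduction

The Jaynes–Cummings model [1] and its coupled-cavity extensions are a standard setting for the generation and storage of entanglement. Entanglement in such systems has been protected with auxiliary cavities [2] and with auxiliary atoms [3], and temporary freezing has been found in coupled resonators [4].

A second order nonlinearity offers another control. Ashefas, Manosh and Thayyullathil [5] placed a $\chi^{(2)}$ medium in one of two cavities and modulated its coupling as $k_0(1+\sin\Omega t)$. For two initial states with two excitations, they found numerically that the qubit dynamics and the entanglement show plateaus near the zeros of the coupling. These plateaus are approximate and of finite length. For one of the two states the populations continue to oscillate on the plateau.

Several related results are known. Exact two-excitation eigenstates of Jaynes–Cummings rings were found in [6], and the chiral symmetry of such arrays is discussed in [7]. Exact towers at all excitation numbers have been built by adding a Stark coupling [8]. Heinze and Keyl [9] proved approximate controllability of the array using two controls on every qubit and a tunable hopping. State preparation by optimal control and by counterdiabatic driving was studied in [10,11]. For one excitation in a spin network with a single tunable link, the restrictions caused by dark states and by an anticommuting symmetry were identified in [12].

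In this article we keep the system of [5], its single control and its range $0\le k\le 2k_0$. We determine the evolutions that this control can produce at every excitation number (Theorem 1). From this we classify the states that can be preserved exactly and permanently (Theorem 2). For one pump photon we construct the pulse explicitly (Theorem 3).

We measure the preserved entanglement by the von Neumann entropy and the mutual information between the cavities. Both grow without bound with the pump photon number, at the largest possible rate (Theorem 4). As in [5], the system is lossless.

## 2. Coupled cavities with qubits

Take $\hbar=1$ and $\omega_a=\omega_c=\omega$. In the rotating frame,

$$H_0=J(a_1^\dagger a_2+a_1a_2^\dagger)+\lambda\sum_{i=1}^2(a_i^\dagger\sigma_i^-+a_i\sigma_i^+),\qquad J,\lambda>0. \tag{1}$$

It conserves the number $n$ of photons plus excited qubits.

Introduce the modes $p=(a_1+a_2)/\sqrt2$, $q=(a_1-a_2)/\sqrt2$ and the qubit states $|\pm\rangle=(|eg\rangle\pm|ge\rangle)/\sqrt2$. Let $|\tau;P,Q\rangle$ have qubit state $\tau\in\{gg,+,-,ee\}$ and $P,Q$ photons in the modes $p,q$. The hopping term is diagonal and equals $J\mu$, where $\mu=P-Q$. In units of $\lambda$, all remaining matrix elements are of the form

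$$|ee;P{-}2,Q\rangle\overset{\sqrt{P-1}}{\longleftrightarrow}|{+};P{-}1,Q\rangle\overset{\sqrt P}{\longleftrightarrow}|gg;P,Q\rangle\overset{\sqrt Q}{\longleftrightarrow}|{-};P,Q{-}1\rangle\overset{-\sqrt{Q-1}}{\longleftrightarrow}|ee;P,Q{-}2\rangle. \tag{2}$$

Each link raises $\mu$ by one, and the pattern repeats with period four. For $n\ge1$ the $4n$ states therefore form two tridiagonal chains with nonzero links. Each chain contains all values $|\mu|\le n-1$ once, and it contains $\mu=\pm n$ when that state is of type $gg$.

**Proposition 1.** *For even $n\ge2$, $H_0$ has exactly two independent zero-energy states.*

*Proof.* The operator $(-1)^{a_1^\dagger a_1+\sigma_2^+\sigma_2^-}$ anticommutes with $H_0$. It sends $p\to-q$, $q\to-p$ and $|+\rangle\leftrightarrow|-\rangle$. For even $n$ it maps each chain to itself with $\mu\to-\mu$. Each chain thus has odd length and a symmetric spectrum, so zero is an eigenvalue. The eigenvalues of a tridiagonal matrix with nonzero links are simple. ∎

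We also need the spectrum for small $\varepsilon=\lambda/J$. Within a chain the perturbation theory is nondegenerate. At a given site, let $l,r$ be the squared links to the left and right, and let $l',r'$ be the next squared links outward. Writing the eigenvalue as $J(\mu+\delta)$ and eliminating the other sites gives

$$\delta=\frac{\varepsilon^2l}{1+\delta-\varepsilon^2l'/2}-\frac{\varepsilon^2r}{1-\delta-\varepsilon^2r'/2}+O(\varepsilon^6).$$

Hence $\delta=\delta_2\varepsilon^2+\delta_4\varepsilon^4+O(\varepsilon^6)$, with $\delta_2=l-r$ and $\delta_4=r^2-l^2+(ll'-rr')/2$. Table 1 lists the values.

**Table 1.** Energy shifts of $|\tau;P,Q\rangle$.

| $\tau$ | $(l',l,r,r')$ | $\delta_2$ | $\delta_4$ |
|---|---|---|---|
| $gg$ | $(P-1,P,Q,Q-1)$ | $\mu$ | $-\mu(n+1)/2$ |
| $+$ | $(Q+1,P,P+1,Q)$ | $-1$ | $n+3\mu/2$ |
| $-$ | $(P,Q+1,Q,P+1)$ | $1$ | $-n+3\mu/2$ |
| $ee$ | $(Q+2,Q+1,P+1,P+2)$ | $-\mu$ | $\mu(n-1)/2$ |

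## 3. Coupled cavities with qubits and down-conversion

We now add a pump mode $b$ of frequency $2\omega$ to the first cavity. After absorbing a factor $i$ into $b$, the Hamiltonian of [5] becomes

$$H(t)=H_0+k(t)V,\qquad V=\tfrac12\left(a_1^{\dagger2}b+a_1^2b^\dagger\right). \tag{3}$$

With $m=b^\dagger b$, the number $N=n+2m$ is conserved. The sector $N$ has dimension $d=(N+1)^2$. Within it, the labels $|\tau;P,Q\rangle$ determine $m$. For even $N$, Proposition 1 gives $\dim\ker H_0=N+1$, where we count the state with $n=0$.

Let $\Theta$ be complex conjugation in the Fock basis followed by $(-1)^{a_1^\dagger a_1+\sigma_2^+\sigma_2^-+b^\dagger b}$. It is antiunitary, squares to one, and anticommutes with $H_0$ and $V$. It therefore commutes with the propagator $U$ for every $k(t)$.

The vectors of sector $N$ fixed by $\Theta$ form a real space $\mathcal R_N$ of dimension $d$, which $U$ rotates. Thus the real Lie algebra $\mathfrak g_N$ generated by $iH_0$ and $iV$ lies in $\mathfrak{so}(\mathcal R_N)$. For $N\le1$ we have $V=0$, and the control has no effect.

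**Theorem 1.**

1. *For $N=2$ and all $J,\lambda>0$, both $H_0$ and $V$ annihilate one state $|Z\rangle$, and $\mathfrak g_2=\mathfrak{so}(8)$ on its complement.*
2. *For each $N\ge3$, $\mathfrak g_N=\mathfrak{so}(\mathcal R_N)$ unless $\lambda/J$ belongs to a finite set $\mathcal X_N$ of algebraic numbers.*
3. *Let $N\ge3$ and $\lambda/J\notin\mathcal X_N$, and add a detuning $\Delta\sum_i\sigma_i^+\sigma_i^-$ to $H_0$. For all but finitely many $\Delta$, the generated algebra contains $\mathfrak{su}(d)$.*

### Case 1. Two excitations

We use the kets $|\text{qubit}_1,\text{field}_1,\text{pump},\text{qubit}_2,\text{field}_2\rangle$ of [5]. Put $|\chi\rangle=|00100\rangle$ and $|\xi\rangle=|02000\rangle$. Then $V=(|\xi\rangle\langle\chi|+|\chi\rangle\langle\xi|)/\sqrt2$ and $H_0|\chi\rangle=0$. The two zero modes of Proposition 1 are two-site counterparts of the states in [6]:

$$|G\rangle=\frac{\lambda(|01010\rangle-|10001\rangle)+J(|02000\rangle-|00002\rangle)/\sqrt2}{\sqrt{2\lambda^2+J^2}}, \tag{4}$$

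$$|Z\rangle\propto\lambda^2|01001\rangle+(J^2-\lambda^2)|10010\rangle-J\lambda(|11000\rangle+|00011\rangle).$$

Clearly $V|Z\rangle=0$. Also $\langle G|\xi\rangle=\sqrt2\,\gamma$, where

$$\gamma=\frac{J}{2\sqrt{2\lambda^2+J^2}}.$$

The states that are odd under exchange of the cavities form a three-site chain with links $\sqrt2\lambda$ and $J$. It starts at the odd part of $|\xi\rangle$, and its energies are $0$ and $\pm E_2$.

On the even states $(|02000\rangle+|00002\rangle)/\sqrt2$ and $(|10001\rangle+|01010\rangle)/\sqrt2$, the operator $H_0^2$ acts as

$$\begin{pmatrix}2\lambda^2+4J^2&3\sqrt2\lambda J\\3\sqrt2\lambda J&4\lambda^2+J^2\end{pmatrix}.$$

Call its eigenvalues $E_1^2<E_3^2$. Then

$$E_2^2=2\lambda^2+J^2,\qquad E_{1,3}^2=\tfrac12\left(6\lambda^2+5J^2\mp\sqrt{4\lambda^4+60\lambda^2J^2+9J^4}\right). \tag{5}$$

The determinant $8\lambda^4+4J^4$ is positive, and the characteristic polynomial equals $-12\lambda^2J^2$ at $E_2^2$. Hence $0<E_1<E_2<E_3$.

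Since $\Theta|\xi\rangle=|\xi\rangle$, the state $|\xi\rangle$ has the same weight $c_i$ at the energies $E_i$ and $-E_i$:

$$c_1=\frac{E_3^2-2\lambda^2-4J^2}{4(E_3^2-E_1^2)},\qquad c_2=\frac{\lambda^2}{2E_2^2},\qquad c_3=\frac14-c_1. \tag{6}$$

All three are positive, because the matrix above is not diagonal. So the vectors $H_0^j|\xi\rangle$ span the seven-dimensional space orthogonal to $|\chi\rangle$ and $|Z\rangle$.

Write $u\wedge v=uv^T-vu^T$ for real vectors. The generator $iV$ is a multiple of $(i\chi)\wedge\xi$. Repeated commutators with $iH_0$ give $(i\chi)\wedge v$ for every real $v$ in that seven-dimensional space, and these generate $\mathfrak{so}(8)$. This proves part 1. The mechanism is that of [12].

### Case 2. Three or more excitations

Now $V$ has large rank and drives many transitions of equal frequency. We separate them with Table 1. Frequency separation at generic parameter values is a familiar device in quantum control; see, for example, [13].

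Let $H_0(x)$ be Hermitian and linear in a real parameter $x$. Near $x=0$ it has analytic eigenvalues $E_\alpha(x)=\sum_rE_\alpha^{(r)}x^r$ and analytic rank-one eigenprojections $\Pi_\alpha(x)$ [14]. Put $\Lambda_r=\sum_\alpha E_\alpha^{(r)}\Pi_\alpha(0)$.

Let $\mathfrak l(x)$ be the complex Lie algebra generated by $H_0(x)$ and $V$. Define $\mathfrak l_0$ as the set of values $X(0)$, where $X(x)$ is analytic and $X(x)\in\mathfrak l(x)$ for all small $x\neq0$.

**Lemma 1.** *The set $\mathfrak l_0$ is a Lie algebra, closed under adjoints and under commutation with each $\Lambda_r$. Moreover, $\dim\mathfrak l(x)\ge\dim\mathfrak l_0$ for all but finitely many $x$.*

*Proof.* Sums, commutators and adjoints of such families are again such families.

For an analytic function $f$, let $X_f=\sum\Pi_\alpha X\Pi_\beta$, summed over the pairs with $E_\alpha-E_\beta\equiv f$. For small $x\ne0$, distinct functions $f$ take distinct values. So $X_f(x)$ is a polynomial in $\mathrm{ad}\,H_0(x)$ applied to $X(x)$, and $X_f(0)\in\mathfrak l_0$. Each $X_f(0)$ is an eigenvector of $\mathrm{ad}\,\Lambda_r$, which proves closure under $\mathrm{ad}\,\Lambda_r$.

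Families that are independent at $x=0$ stay independent nearby. At one such nearby $x$, choose $\dim\mathfrak l_0$ independent iterated commutators of $H_0(x)$ and $V$. One of their minors is then a nonzero polynomial in $x$. ∎

**Lemma 2.** *Let $\mathfrak g\subseteq\mathfrak{so}(\mathcal R)$ be a Lie algebra containing $\mathfrak{so}(\mathcal S)$, where $\dim\mathcal S\ge3$. Then $\mathfrak g\supseteq\mathfrak{so}(\mathcal S')$ for some $\mathfrak g$-invariant subspace $\mathcal S'\supseteq\mathcal S$.*

*Proof.* Take $\mathcal S'\supseteq\mathcal S$ maximal with $\mathfrak{so}(\mathcal S')\subseteq\mathfrak g$. Let $X\in\mathfrak g$, let $e_1,e_2,e_3\in\mathcal S'$ be orthonormal, and let $w$ be the part of $Xe_1$ orthogonal to $\mathcal S'$. Then

$$[e_3\wedge e_2,[e_2\wedge e_1,X]]=w\wedge e_3\quad\text{modulo }\mathfrak{so}(\mathcal S').$$

If $w\ne0$, this element and $\mathfrak{so}(\mathcal S')$ generate $\mathfrak{so}(\mathcal S'\oplus\mathbb Rw)$, contradicting maximality. ∎

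To prove part 2, set $J=1$ and $x=\varepsilon$. The operators $\Lambda_0,\Lambda_2,\Lambda_4$ are diagonal with entries $\mu,\delta_2,\delta_4$. By Lemma 1, we may keep only those entries of an element of $\mathfrak l_0$ that change $(\mu,\delta_2,\delta_4)$ by a prescribed amount, and the result is still in $\mathfrak l_0$. We may select in the same way by any diagonal element of $\mathfrak l_0$.

*Step 1: some elements of $\mathfrak l_0$.* We have $V=\frac14(p^\dagger+q^\dagger)^2b+\text{h.c.}$ The entries that raise $\mu$ by 2 come from $p^{\dagger2}b$ and $q^2b^\dagger$. They raise $\delta_2$ by 2 only when $\tau=gg$. In that case $\delta_4=-[P(P+1)-Q(Q+1)]/2$, so the change $(2,2,-2s-3)$ selects

$$L_s=|gg\rangle\langle gg|\left(|s{+}2\rangle\langle s|_p\,b+|s\rangle\langle s{+}2|_q\,b^\dagger\right)\in\mathfrak l_0. \tag{7}$$

The commutator $D_s=[L_s,L_s^\dagger]$ is diagonal and vanishes unless $\tau=gg$. On $gg$ states,

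$$D_s=f_s(P,m)-f_s(Q,m),\qquad f_s(y,m)=(m+1)\,\mathbf 1_{y=s+2}-m\,\mathbf 1_{y=s}. \tag{8}$$

Next, let $\mathcal D=\mathrm{ad}\,H_0(\varepsilon)$. Up to $O(\varepsilon^2)$,

$$\mathcal D(a_1^{\dagger2}/2)=a_1^\dagger a_2^\dagger+\varepsilon a_1^\dagger\sigma_1^+,\qquad \mathcal D^3(a_1^{\dagger2}/2)=4a_1^\dagger a_2^\dagger+\varepsilon(4a_1^\dagger\sigma_1^++3a_2^\dagger\sigma_2^+).$$

The limit of $(\mathcal D^3-4\mathcal D)V/(3\varepsilon)$ therefore gives

$$Y=a_2^\dagger\sigma_2^+b-a_2\sigma_2^-b^\dagger\in\mathfrak l_0. \tag{9}$$

*Step 2: a small orthogonal algebra.* In this step all kets have $\tau=gg$. Note that $\Theta|P,Q\rangle=\pm|Q,P\rangle$.

Consider the entry of $L_s$ from $|s,Q\rangle$, with $m\ge1$ pump photons, to $|s+2,Q\rangle$. By (8), it changes $D_s$ by $2m$ if $Q\notin\{s,s+2\}$, and by $2m-1$ if $Q=s$. The mirror entry, from $|Q,s+2\rangle$ to $|Q,s\rangle$, has the same change.

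For even $N$, take $s=N/2-1$, so that $Q=s+2-2m$. The change 1 selects

$$|s{+}2,s\rangle\langle s,s|+|s,s\rangle\langle s,s{+}2|.$$

This operator, its adjoint and their commutator are independent. They are supported on a $\Theta$-invariant space of dimension three, so they span its $\mathfrak{so}(3,\mathbb C)$.

For odd $N$, take $s=(N-3)/2$, so that $Q-s$ is odd. Put

$$u=|s{+}2,s{+}1\rangle,\quad \bar u=|s{+}1,s{+}2\rangle,\quad v=|s{+}1,s\rangle,\quad \bar v=|s,s{+}1\rangle.$$

The change 2 of $D_s$ selects $X_1=|u\rangle\langle\bar v|+|v\rangle\langle\bar u|$ from $L_s$.

Now take the entries of $V$ with change $(0,0,-1)$. By Table 1, they consist of $p^\dagger q^\dagger b$ on $gg$ states with $\mu=1$, of $pqb^\dagger$ on $gg$ states with $\mu=-1$, and of entries with $\tau=ee$. On the states involved, $D_{s+1}$ equals $-1$ at $v$, equals $+1$ at $\bar v$, and vanishes elsewhere. The change 1 of $D_{s+1}$ therefore selects $X_2=|u\rangle\langle v|+|\bar v\rangle\langle\bar u|$.

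The six operators $X_i$, $X_i^\dagger$, $[X_i,X_i^\dagger]$ are independent. They span $\mathfrak{so}(4,\mathbb C)$ on these four states.

*Step 3: connectivity.* Let $\mathcal K$ be the smallest $\mathfrak l_0$-invariant subspace containing the three or four basis states of Step 2. It is also invariant under each $\Lambda_r$, because those states are eigenvectors of $\Lambda_r$ and $\Lambda_r$ normalizes $\mathfrak l_0$.

Call a basis state *central* if $\mu=0$ and $\tau\in\{gg,ee\}$. Such states occur only for even $N$. By Table 1, the triple $(\mu,\delta_2,\delta_4)$ identifies each noncentral state uniquely; here the parity of $\mu$ separates $gg,ee$ from $\pm$. Hence, if $V$ or $Y$ links two noncentral states and one of them lies in $\mathcal K$, so does the other.

At fixed $\tau$, the operator $V$ links $(P,Q)$ to $(P-2,Q)$, $(P-1,Q-1)$ and $(P,Q-2)$. We use this as follows.

- With odd photon number, every state descends to $(1,0)$ or $(0,1)$, and both are linked to $(2,1)$. For odd $N$ this connects all $gg$ states.
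- For even $N$, every noncentral $gg$ state descends to $(2,0)$ or $(0,2)$ without meeting $\mu=0$. Step 2 supplies states with both signs of $\mu$. So all noncentral $gg$ states lie in $\mathcal K$.
- The $+$ states are connected among themselves, through $(0,0)$ for odd $N$ and through $(2,1)$ for even $N$. The same holds for the $-$ states. The operator $Y$ links $|gg;N-2,0\rangle$ to both $|\pm;N-1,0\rangle$.
- Every noncentral $ee$ state contains a photon, so $Y$ links it to a $\pm$ state.

Thus $\mathcal K$ contains every noncentral state.

The complement $\mathcal K^\perp$ is also invariant, and it lies in the span of the central states. Let $\zeta=\zeta_{gg}+\zeta_{ee}\in\mathcal K^\perp$. Since $Y\zeta$ has only $\pm$ components, it must vanish. Its $|ge\rangle$ and $|eg\rangle$ parts give $b\zeta_{gg}=0$ and $a_2\zeta_{ee}=0$. Hence

$$\zeta=\alpha|gg;N/2,N/2\rangle+\beta|ee;0,0\rangle.$$

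For $N\ge4$, the components of $V\zeta$ on the noncentral states $|gg;N/2,N/2-2\rangle$ and $|ee;2,0\rangle$ are nonzero multiples of $\alpha$ and $\beta$. So $\zeta=0$, and $\mathcal K$ is the whole sector.

Lemma 2, applied to the anti-Hermitian part of $\mathfrak l_0$, now gives $\mathfrak l_0=\mathfrak{so}(d,\mathbb C)$. Lemma 1 gives part 2. The exceptional values are roots of a polynomial with algebraic coefficients.

For odd $N$, Table 1 also shows that $\det H_0\not\equiv0$, since the states with $\mu=0$ have $\delta_2=\mp1$. We include the zeros of this determinant in $\mathcal X_N$.

### Case 3. Off resonance

Apply Lemma 1 with $x=\Delta$. By part 2, $\mathfrak l_0\supseteq\mathfrak{so}(d,\mathbb C)$. First order perturbation theory gives $\Lambda_1=\sum_E\Pi_E\left(\sum_i\sigma_i^+\sigma_i^-\right)\Pi_E$, where $\Pi_E$ are the spectral projections of $H_0$. This operator commutes with $\Theta$, so it is a real symmetric matrix on $\mathcal R_N$.

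Its average over the states with given $n\ge1$ is $1-1/(2n)$. The averages for $n=N$ and $n=N-2$ differ, so $\Lambda_1$ is not a scalar. Hence $[\Lambda_1,\mathfrak{so}(d,\mathbb C)]\subseteq\mathfrak l_0$ contains a nonzero traceless symmetric matrix.

The traceless symmetric matrices form an irreducible $\mathfrak{so}(d,\mathbb C)$-module, so $\dim\mathfrak l_0\ge d^2-1$. A subalgebra of $\mathfrak u(d)$ of at least this dimension contains $\mathfrak{su}(d)$. This completes the proof of Theorem 1. ∎

## 4. Time dependent nonlinear coupling

A *pulse* is a measurable function with $0\le k(t)\le\bar k$, where $\bar k=2k_0$. We say that a state *can be frozen* if some pulse takes it to an eigenvector of $H_0$. With the coupling then switched off, all populations, entropies and mutual informations remain constant forever.

The harmonic coupling cannot produce an exact plateau from $|\chi\rangle$. Its solution is analytic in $t$, so a population that is constant on an interval is constant at all times. But the first qubit starts in its ground state, and the amplitude of $|11000\rangle$ is $-\lambda k_0t^2/2+O(t^3)$.

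The observed plateaus do have a simple leading-order interpretation, which is not used in any proof. Projected on $\ker H_0$, the coupling rotates $|\chi\rangle$ towards $|G\rangle$ by the angle $\theta=\gamma\int k\,dt$, and this angle stalls near a zero of $k$. For $J\ll\lambda$ it gives $\langle\sigma_z\rangle\approx-\cos^2\theta$. At the first zero, for $\Omega=0.0067$ and $0.006$ GHz, the values are $-1.0$ and $-0.17$. The values reported in [5] are about $-1$ and $-0.2$.

### 4.1. Exact preservation at any photon number

We use the following theorem of Jurdjevic and Sussmann [15]. Suppose $A$ and $B$ generate the Lie algebra of a compact, connected, semisimple Lie group. Then there is a time $T_0$ such that the equation $\dot U=(A+u(t)B)U$, with piecewise constant $u=\pm1$, joins any two group elements in time exactly $T_0$. The same then holds for every $T\ge T_0$, by prefixing an arbitrary control of duration $T-T_0$.

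**Theorem 2.** *Fix $k_0>0$ and a cutoff $N_*\ge2$. Suppose $\lambda/J\notin\mathcal X_3\cup\dots\cup\mathcal X_{N_*}$. This holds for all couplings if $N_*=2$, and for all cutoffs if $\lambda/J$ is transcendental. There is a $T_0$ such that, for every $T\ge T_0$, on–off pulses of duration $T$ achieve the following.*

- *(a) One pulse has $U=1$ on all sectors $2\le N\le N_*$. It returns every state of these sectors exactly, without knowledge of that state.*
- *(b) Every state supported on even sectors $N\le N_*$ can be frozen. A second pulse restores it exactly after any waiting time. In an even sector $N\ge4$, one pair of pulses serves an entire $\Theta$-invariant subspace of dimension $N+1$, such as the span of any $N+1$ Fock product states. No pulse freezes a larger $\Theta$-invariant subspace of that sector.*
- *(c) A state $\psi$ in an odd sector $3\le N\le N_*$ can be frozen if and only if $\langle\Theta\psi|\psi\rangle=0$. In particular, no Fock product state of such a sector can be frozen, by a pulse of any length.*

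*For all but finitely many detunings, every state in a given sector $3\le N\le N_*$ can be frozen and restored, whatever the parity of $N$.*

*Proof.* Consider the algebra generated on the direct sum of the sectors $2\le N\le N_*$. It consists of anti-Hermitian matrices, so it is the sum of its centre and of simple ideals. By Theorem 1 it maps onto each of $\mathfrak{so}(8),\mathfrak{so}(16),\mathfrak{so}(25),\dots$. These are simple and pairwise non-isomorphic, so each occurs as a separate ideal. By dimension, the algebra is their full direct sum.

Apply the quoted theorem with $k=k_0(1+u)$. It shows that we can realize any choice of rotations, independently in each sector, in time $T$. Choosing the identity proves (a).

For (b), write the component in sector $N$ as $\psi_1+i\psi_2$ with $\psi_1,\psi_2\in\mathcal R_N$. The kernel of $H_0$ is $\Theta$-invariant, so it is the complex span of a real subspace of dimension $N+1$. For $N\ge4$, a rotation takes any real subspace of at most this dimension into the kernel. For $N=2$, the $|Z\rangle$ component is already stationary, and the remaining real and imaginary parts can be rotated into the span of $|\chi\rangle$ and $|G\rangle$. The state is then constant during the wait, and the inverse rotation restores it.

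If every vector of a $\Theta$-invariant subspace is frozen by one pulse, the image lies in a single eigenspace and is $\Theta$-invariant. Since $\Theta$ reverses energies, that eigenspace is $\ker H_0$. This gives the bound $N+1$.

For (c), note that $\langle\Theta\psi|\psi\rangle$ is conserved. In an odd sector every eigenvalue $E$ is nonzero, and $\Theta$ maps energy $E$ to $-E$. So this quantity vanishes on every eigenvector.

Conversely, it vanishes exactly when $\psi_1$ and $\psi_2$ are orthogonal and of equal norm. Any two such normalized pairs are related by a rotation, so $\psi$ can be taken to an eigenvector. A Fock product state has $\Theta\psi=\pm\psi$ and fails the condition.

The last statement follows from part 3 of Theorem 1 and the quoted theorem for $SU(d)$, up to a global phase. ∎

### 4.2. An explicit pulse for one pump photon

We prescribe the amplitude of $|G\rangle$ and solve for the coupling. Similar inversions are used to shape single photons [16], and cancelling unwanted modes by convolution is the idea of input shaping [17]. What must be proved here is that the resulting coupling is nonnegative and stays below $\bar k$.

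Define

$$\kappa=\left(\bar k^{-2}+2E_1^{-2}\right)^{-1/2},\qquad\nu=\gamma\kappa,\qquad T=\frac{\pi}{2\nu}+\sum_{i=1}^3\frac{2\pi}{E_i}. \tag{10}$$

Let $z_0(t)=\sin\nu t$ on $[0,\pi/2\nu]$, with $z_0=0$ before this interval and $z_0=1$ after it. Let $\eta_i$ be the uniform probability density on $[0,2\pi/E_i]$, and put $z=z_0*\eta_1*\eta_2*\eta_3$. For $0\le t<T$, set

$$k(t)=\frac{\dot z(t)}{\gamma\,\chi(t)},\qquad \chi(t)=\left[1-z(t)^2-\frac1{\gamma^2}\sum_{i=1}^3c_i\left|\int_0^te^{iE_is}\dot z(s)\,ds\right|^2\right]^{1/2}. \tag{11}$$

**Theorem 3.** *For all $J,\lambda,\bar k>0$, the coupling (11) satisfies $0\le k\le\bar k$ and takes $|\chi\rangle$ exactly to $-i|G\rangle$ at time $T$. The reversed pulse takes $|G\rangle$ back to $-i|\chi\rangle$. Every pulse that performs this transfer lasts at least $T_{\rm lb}=\pi/(2\gamma\bar k)$, while*

$$T=T_{\rm lb}\sqrt{1+2\bar k^2/E_1^2}+\sum_{i=1}^3 2\pi/E_i.$$

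*Proof.* The point $(z_0,\dot z_0/\nu)$ stays in the unit disc, and convolution averages it. By convexity, $0\le\dot z\le\nu\sqrt{1-z^2}$. The function $\dot z$ is a convolution of log-concave functions, so it is unimodal [18]. It is positive on $(0,T)$ and vanishes outside.

The factor $\eta_i$ gives $\int_0^Te^{iE_is}\dot z\,ds=0$. Integrating by parts on $[t,T]$ and using unimodality,

$$\left|\int_0^te^{iE_is}\dot z\,ds\right|=\left|\int_t^Te^{iE_is}\dot z\,ds\right|\le\frac2{E_i}\max_{s\ge t}\dot z(s)\le\frac{2\nu}{E_1}\sqrt{1-z(t)^2}.$$

Since $\sum_ic_i\le1/2$, we obtain

$$\chi^2\ge(1-z^2)\left(1-2\kappa^2/E_1^2\right)=(1-z^2)\,\kappa^2/\bar k^2.$$

Thus $\chi>0$ for $t<T$, and $0\le k\le\bar k$.

Now define

$$|\phi(t)\rangle=-\frac{i}{\sqrt2\,\gamma}\int_0^te^{-iH_0(t-s)}\dot z(s)|\xi\rangle\,ds.$$

It obeys $i\dot\phi=H_0\phi+(k\chi/\sqrt2)\,\xi$, and the weights (6) give $\|\phi\|^2=1-\chi^2$. The spectral weights of $\xi$ are even in the energy, so $\langle\xi|\phi\rangle$ is purely imaginary. Differentiating the norm identity therefore gives $i\dot\chi=k\langle\xi|\phi\rangle/\sqrt2$.

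Hence $\chi(t)|\chi\rangle+|\phi(t)\rangle$ solves the Schrödinger equation. At time $T$ all components of nonzero energy vanish and $z=1$, so the state is $-i|G\rangle$. Because $H(t)$ is real and symmetric, the reversed pulse has propagator $U^T$, which gives the return transfer.

For the lower bound, let $y=|\langle G|\psi\rangle|$ under any pulse. From $H_0|G\rangle=0$ and $V|G\rangle=\gamma|\chi\rangle$ we get $\dot y\le\gamma\bar k\sqrt{1-y^2}$. Going from $y=0$ to $y=1$ thus takes at least $T_{\rm lb}$. ∎

The parameters of [5] are $\omega=2\pi\times10$ GHz, $\lambda=0.1\omega$, $J=0.05\lambda$ and $k_0=0.01\omega$. For these, the formulas give $T\approx74.1$ ns and $T_{\rm lb}\approx70.8$ ns. The pulse is within 5% of the shortest possible duration, and the plateau that follows it never ends.

## 5. Von Neumann entropy and mutual information

Let $S$ be the entropy of qubit 2 together with field 2. For a pure state, the mutual information between the two cavities, each with its contents, is $2S$.

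For the state (4), $S=1+h(J^2/E_2^2)$, where $h$ is the binary entropy. It always exceeds one ebit and equals two at $J=\sqrt2\lambda$. This entanglement involves the fields: the reduced state of the two qubits alone is separable. With more pump photons, the preserved entanglement is unbounded.

**Theorem 4.** *Fix $J,\lambda>0$. As $N\to\infty$ through even values, every zero-energy state with an empty pump and $N$ excitations satisfies*

$$S\ge\log_2\frac{\pi N}{8}-o(1). \tag{12}$$

*Every pure state in sector $N$ satisfies $S\le\log_2(2N)$.*

*Proof.* Decompose the state according to the number of excitations in the second cavity. The values $0$ and $N$ each contribute Schmidt rank at most one, and every other value at most two. This proves the upper bound.

For the lower bound, let $\psi_j\in\mathbb C^2\otimes\mathbb C^2$ collect the amplitudes with $j$ excitations in the first cavity, indexed by the qubit occupations $s_1,s_2\in\{0,1\}$. Components with a negative photon number are absent. Put $w_j=\|\psi_j\|^2$. The reduced state is block diagonal with weights $w_j$, so $S$ is at least the Shannon entropy of $w$.

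The equation $H_0\psi=0$ reads

$$A_j\psi_{j+1}+A_{j-1}\psi_{j-1}+B_j\psi_j=0, \tag{13}$$

where

$$A_j=\sqrt{(j+1-s_1)(N-j-s_2)},\qquad B_j=\varepsilon\left(\sqrt j\,\sigma_1^x+\sqrt{N-j}\,\sigma_2^x\right).$$

Let $r_j=\min(j,N-j)$. All constants below depend only on $\varepsilon$. For $1\le j\le N-1$, set

$$M_j=\left[(j+\tfrac12-s_1)(N-j+\tfrac12-s_2)\right]^{1/4},\qquad\varphi_j=M_j\psi_j.$$

Then $M_j^{-1}A_jM_{j+1}^{-1}=1+O(r_j^{-2})$. The Hermitian matrix $C_j=M_j^{-1}B_jM_j^{-1}$ is

$$C_j=\frac{\varepsilon\,(1-1/(4j^2))^{-1/4}}{\sqrt{N-j+\frac12-s_2}}\,\sigma_1^x+\frac{\varepsilon\,(1-1/(4(N-j)^2))^{-1/4}}{\sqrt{j+\frac12-s_1}}\,\sigma_2^x.$$

So $\|C_j\|=O(r_j^{-1/2})$ and $\|C_j-C_{j-1}\|=O(r_j^{-3/2})$. Equation (13) becomes

$$\varphi_{j+1}+\varphi_{j-1}+C_j\varphi_j=O(r_j^{-2})\left(\|\varphi_{j+1}\|+\|\varphi_{j-1}\|\right).$$

We use a quadratic form of Turán type, as in the theory of block Jacobi matrices [19]:

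$$F_j=\|\varphi_j\|^2+\|\varphi_{j+1}\|^2+\mathrm{Re}\langle\varphi_j|C_j\varphi_{j+1}\rangle.$$

Its increment is

$$F_j-F_{j-1}=\mathrm{Re}\langle\varphi_{j+1}-\varphi_{j-1}|\varphi_{j+1}+\varphi_{j-1}+C_j\varphi_j\rangle+\mathrm{Re}\langle\varphi_{j-1}|(C_j-C_{j-1})\varphi_j\rangle.$$

Choose a large constant $R$. For $r_j\ge R$, the form $F_j$ is comparable to $\|\varphi_j\|^2+\|\varphi_{j+1}\|^2$, and so $|F_j-F_{j-1}|=O(r_j^{-3/2})(F_j+F_{j-1})$. Iterating outward from $F=F_{N/2}$ gives $F_j=F(1+O(r_j^{-1/2}))$. Therefore

$$w_j+w_{j+1}=\frac{F\left(1+O(r_j^{-1/2})\right)}{\sqrt{j(N-j)}}\qquad(r_j\ge R). \tag{14}$$

For $j\le R$, the matrices in (13) are $O(\sqrt N)$, while $A_{j-1}\ge\sqrt{N-R}$ on the components present in $\psi_{j-1}$. Solving (13) backwards for at most $R$ steps gives $w_j=O(F/\sqrt N)$. The other end is symmetric.

Now group the weights as $W_i=w_{2i}+w_{2i+1}$. Summing (14) and the end terms gives $1=F(\pi/2+o(1))$, so $F\to2/\pi$. The last group, $W_{N/2}=w_N=O(N^{-1/2})$, contributes $o(1)$ to the entropy.

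Let $\rho_N(x)=NW_i/2$ for $2i/N\le x<(2i+2)/N$. On $(0,1)$ these functions converge pointwise to

$$\rho(x)=\frac1{\pi\sqrt{x(1-x)}},$$

and they are bounded by a fixed multiple of $\rho$. Grouping cannot increase the Shannon entropy. By dominated convergence,

$$S\ge-\sum_iW_i\log_2W_i=\log_2\frac N2-\int_0^1\rho\log_2\rho\,dx+o(1).$$

Finally $-\int_0^1\rho\log_2\rho\,dx=\log_2(\pi/4)$, which gives (12). ∎

The product state with $m=N/2$ pump photons lies in $\mathcal R_N$ up to a phase. So does the zero mode of each chain in Proposition 1, since that mode is simple and $\Theta$ preserves the chain. For transcendental $\lambda/J$, the proof of Theorem 2 supplies a pulse joining them, for every $m\ge2$.

Thus $m$ pump photons yield an exactly stationary state with at least $\log_2(\pi m/4)-o(1)$ ebits. No state of that sector, stationary or not, exceeds this by more than $\log_2(16/\pi)+o(1)\approx2.35$ ebits.

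## 6. Conclusion

One tunable second order nonlinearity is enough for exact and permanent preservation in two coupled cavities with qubits. At generic resonant couplings, every state of bounded even excitation number can be stored and recovered. Odd sectors are subject to a single obstruction, which a generic detuning removes for $N\ge3$. The preserved entanglement can reach the maximum allowed by the excitation number, up to an additive constant.

In the two-excitation sector studied in [5], the results hold for all $J,\lambda>0$, and the pulse for one pump photon is explicit and nearly time-optimal. For $N\ge3$ we prove that the pulses exist, but we do not bound their duration or locate the finite sets $\mathcal X_N$. The effect of losses is left open.
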